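\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\title{The optimal integrability exponent for the Lagrangian and $p$-fold sum Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We determine which $L^q$ norms of the right hand side control the solutions of two equations of Harvey and Lawson on closed manifolds. For the Lagrangian Monge-Amp\`ere equation on an almost Hermitian manifold of real dimension $2n\geq4$, the uniform estimate holds if and only if $q\geq n+1$. For the $p$-fold sum equation on a Riemannian manifold of dimension $N\geq 3$, with $p\geq2$, it holds if and only if $q\geq N-p+1$ and $q>N/2$. In these ranges we obtain a H\"older estimate as well. The earlier estimates, based on determinant majorization, required $q$ to be at least the real dimension.

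\section{Introduction}

Let $F$ be an elliptic operator, homogeneous of degree one in the Hessian, in real dimension $N$. A basic question about the equation $F=f$ is how much integrability of $f$ is needed to bound its solutions. Scaling shows that one cannot go below $L^{N/2}$.

The answer is known for the classical operators, which we always normalize to have degree one. For the real Monge-Amp\`ere operator Alexandrov's maximum principle requires $f\in L^N$. For the complex one, Ko\l odziej \cite{K98} showed that $f\in L^q$ with any $q>N/2$ is enough, and Sroka \cite{Sr22} proved the same for the quaternionic one on hyperhermitian manifolds. For the $k$-Hessian operator on a Euclidean domain the range is $q\geq k$, $q>N/2$, cf. \cite{KT07,W09}. In flat space all these operators are roots of expressions in divergence form.

Harvey and Lawson introduced two further operators of Monge-Amp\`ere type, attached to $p$-convexity \cite{HL13} and to Lagrangian geometry \cite{HL18}. If $A$ is a symmetric matrix with eigenvalues $\lambda_1,\dots,\lambda_N$, the $p$-fold sum operator is
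\begin{equation}\label{pfold}
F(A)=\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})^{1/\binom Np}.
\end{equation}
If $\rr^N=\cc^n$ and $\pm\mu_1,\dots,\pm\mu_n$ are the eigenvalues of the skew-Hermitian part $\frac12(A+JAJ)$, the Lagrangian Monge-Amp\`ere operator is
\begin{equation}\label{lag}
F(A)=\prod_{\pm\dots\pm}\Big(\frac12\tr A\pm\mu_1\pm\dots\pm\mu_n\Big)^{1/2^n}.
\end{equation}
In the second case we put $p=n$. In both cases $\Gamma$ denotes the cone on which all the factors are positive. The first operator makes sense on any Riemannian manifold and the second on any almost Hermitian one. Interior estimates for (\ref{pfold}) were obtained by Dinew \cite{D20}.

What is known about the above question for these two operators comes from their domination of the real determinant, proved in \cite{HL22,HL24}. From it Harvey and Payne \cite{HP25} obtained Alexandrov estimates on Euclidean domains, with the exponent $N$. On closed Riemannian manifolds, Sui and Sun \cite{SS23} proved the uniform estimate for $q>N$ for symmetric functions of the eigenvalues which dominate the determinant. The complex version of (\ref{pfold}) is covered in the range $q>N/2$ by Abja, Dinew and Olive \cite{ADO}. For (\ref{pfold}) and (\ref{lag}) themselves the optimal exponent has, as far as we know, remained undetermined, even in flat space. The recent solution of Pucci's conjecture \cite{CTW26,HW26} does not decide it, since that concerns uniformly elliptic operators.

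We settle this problem. The answer is in general neither $N$ nor $N/2$.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $N\geq3$. Let $F$ be the operator (\ref{pfold}) with $2\leq p\leq N$ or, if $(M,g,J)$ is almost Hermitian, the operator (\ref{lag}). Put $k=N-p+1$, let $1\leq q<\infty$, and consider smooth solutions of
\begin{equation}\label{eq}
\begin{cases}F(g+\nabla^2\phi)=f,\\ g+\nabla^2\phi\in\Gamma,\\ \sup_M\phi=0,\end{cases}
\end{equation}
where $\nabla$ is the Levi-Civita connection.

(a) If $q\geq k$ and $q>N/2$, then
\begin{equation}\label{est}
\|\phi\|_{C^\beta(M)}\leq C\big(1+\|f\|_{L^q(M)}\big),
\end{equation}
where $\beta\in(0,1)$ and $C$ depend only on $p$, $q$ and the geometry of $M$.

(b) For every other $q$ there are solutions $\phi_j$ with $\|f_j\|_{L^q(M)}$ bounded and $\inf_M\phi_j\to-\infty$. If $q<k$, one can even arrange that $\|f_j\|_{L^q(M)}\to0$.

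In particular, for the Lagrangian Monge-Amp\`ere equation the uniform estimate holds precisely when $q\geq n+1$.
\end{theorem}

Thus the analogue of Ko\l odziej's theorem is false in Lagrangian geometry, by exactly one unit in the exponent. Part (a) is a special case of Proposition \ref{general}, which treats operators dominating the $k$-Hessian operator. That proposition includes the real $k$-Hessian equation on an arbitrary closed Riemannian manifold.

We now describe the method. We prove a pointwise inequality $F\geq\gamma\sigma_k^{1/k}$, which lets us use solutions of an auxiliary $k$-Hessian equation as barriers for (\ref{eq}). Passing to an operator of a different type through such an inequality goes back to Cheng and Yau, cf. \cite{Be93}, and was done for quaternionic equations in \cite{Sr22}. Auxiliary Dirichlet problems were used as barriers by Kuo and Trudinger \cite{KT07} and by Guo and Phong \cite{GP22}.

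The cone of $\sigma_k$ touches $\partial\Gamma$, so there is no room to freeze the metric. The auxiliary equation therefore has to be solved on a curved ball, where $\sigma_k$ is no longer a divergence. We control the curvature terms by a version of the integral estimates of Trudinger and Wang \cite{TW99}. We then conclude by a blow-up argument and the method of Ishii and Lions \cite{IL90}.

For part (b) we use laminates, a tool of convex integration \cite{MS03}. Laminates were used to prove sharpness of exponents for uniformly elliptic operators in \cite{CTW26}. Here the degeneracy of $\Gamma$ allows a construction in only $k$ steps, along a chain of $p$-planes.

Section 2 contains background material and a rigidity lemma. The inequality between the operators is proved in Section 3, and the auxiliary equation is studied in Section 4. Parts (a) and (b) of the theorem are proved in Sections 5 and 6.

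\section{Preliminaries}

For a subspace $W\subset\rr^N$ let $\Pi_W$ be the orthogonal projection onto $W$, and let $\tr_WA=\tr(\Pi_WA)$. Let $\GG$ be the set of all $p$-planes in the case (\ref{pfold}), and the set of Lagrangian planes in the case (\ref{lag}).

The factors of $F(A)$ are the numbers $\tr_WA$, where $W$ runs over a finite family $\mathcal W(A)\subset\GG$. In the first case this family consists of the coordinate $p$-planes of an orthonormal eigenbasis of $A$. In the second, choose a unitary basis $e_1,\dots,e_n$ consisting of eigenvectors of the skew-Hermitian part. The family then consists of the $2^n$ planes spanned by one vector from each pair $\{e_i,Je_i\}$. Indeed, the Hermitian part of $A$ has trace $\frac12\tr A$ on every Lagrangian plane.

By Ky Fan's principle the smallest factor equals $\min_{W\in\GG}\tr_WA$. Hence
\[\Gamma=\{A:\ \tr_WA>0\text{ for all }W\in\GG\}.\]
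The function $F$ is smooth in $\Gamma$ and continuous on $\overline\Gamma$. It vanishes on $\partial\Gamma$ and satisfies $F(A)\leq C|A|$. A power of $F$ is a hyperbolic polynomial with G\aa rding cone $\Gamma$, cf. \cite{HL18,HL22}, so $F$ is concave by G\aa rding's theorem. Averaging over $\mathcal W(A)$ shows that $\tr A>0$ on $\Gamma$.

We use the standard facts about the convex cones $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, cf. \cite{W09}. Deleting an entry of a vector in $\Gamma_k$ gives a vector in $\Gamma_{k-1}$. Also $\sigma_l(A+B)\geq\sigma_l(A)$ for $A,B\in\Gamma_k$ and $l\leq k$. The Newton tensors $T_l=\partial\sigma_{l+1}/\partial A$ are positive on $\Gamma_{l+1}$ and satisfy
\[\tr(T_{l-1}A)=l\sigma_l,\qquad AT_{l-1}=\sigma_lI-T_l,\qquad\tr T_l=(N-l)\sigma_l.\]
We set $\sigma_0=1$ and $\sigma_l=0$ for $l<0$.

A smooth function $u$ on a Riemannian manifold is called $k$-admissible if $\nabla^2u\in\Gamma_k$. For such $u$ and $0\leq l\leq k-1$,
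\begin{equation}\label{divT}
|\dv T_l(\nabla^2u)|\leq C_N|Rm|\,|\nabla u|\,\sigma_{l-1}(\nabla^2u).
\end{equation}
To see this, note that the third derivatives of $u$ enter $\dv T_l$ only through the commutators $\nabla_i\nabla_ju_m-\nabla_j\nabla_iu_m$. In an eigenbasis their coefficients are $\pm\sigma_{l-1}(\lambda|ij)$, where the entries $i$ and $j$ are deleted. The numbers $\sigma_{l-1}(\lambda|ij)$ are non-negative, and their sum is a constant multiple of $\sigma_{l-1}(\lambda)$.

By a \emph{cone of the allowed type} we mean either the Lagrangian cone, or an open, convex, $O(N)$-invariant cone $\Gamma$ with $\Gamma_N\subset\Gamma\subset\Gamma_1$. A continuous function $v$ on an open subset of $\rr^N$ is called \emph{$\Gamma$-harmonic} if, for every smooth $h$, we have $D^2h\in\overline\Gamma$ at the local maxima of $v-h$ and $D^2h\notin\Gamma$ at its local minima. As usual, it is enough to test strict extrema.

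\begin{lemma}\label{rigid}
For every cone $\Gamma$ of the allowed type there is $\beta_0\in(0,1]$ with the following property. If $0<\beta<\beta_0$ and $|e|=1$, then no $\Gamma$-harmonic function $v$ on $\rr^N$ satisfies both
\[|v(x)-v(y)|\leq|x-y|^\beta\ \text{ for all }x,y\qquad\text{and}\qquad v(e)-v(0)=1.\]
For $O(N)$-invariant cones one can take $\beta_0=1$.
\end{lemma}

\begin{proof}
Suppose $v$ exists. Then $v(x)-v(y)-|x-y|^\beta$ attains its maximum at $(e,0)$. Let $Z=\beta\big(I-(2-\beta)e\otimes e\big)$ be the Hessian of $|z|^\beta$ at $e$, and let $Z_\epsilon=Z+2\epsilon Z^2$. By the theorem on sums \cite[Theorem 3.2]{CIL}, for each $\epsilon>0$ there are $X\in\overline\Gamma$ and $Y\notin\Gamma$ such that
\begin{equation}\label{sums}
X(\xi,\xi)-Y(\eta,\eta)\leq Z_\epsilon(\xi-\eta,\xi-\eta)\qquad\text{for all }\xi,\eta\in\rr^N.
\end{equation}

Assume first that $\Gamma$ is $O(N)$-invariant. Since $\beta<1$, we can fix $\epsilon$ with $Z_\epsilon(e,e)<0$. By convexity there is a matrix $a\neq0$ with $\tr(aY)\leq0$ and $\tr(a\,\cdot)\geq0$ on $\overline\Gamma$. It is positive semidefinite, so $a=\sum\eta_i\otimes\eta_i$. Choose a unit vector $u$ near $e$ with $a(u,u)>0$ and $Z_\epsilon(u,u)<0$. Put $U=I-2u\otimes u$ and sum (\ref{sums}) over the pairs $(U\eta_i,\eta_i)$. Since $U^TXU\in\overline\Gamma$, we get $0\leq4a(u,u)Z_\epsilon(u,u)$, a contradiction.

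Now let $\Gamma$ be the Lagrangian cone. We claim that for every Lagrangian plane $W$, with orthonormal basis $w_i$, there is $U\in U(n)$ such that the vectors $d_i=Uw_i-w_i$ satisfy
\begin{equation}\label{half}
\sum_i\langle d_i,e\rangle^2>\frac12\sum_i|d_i|^2.
\end{equation}
Neither side depends on the choice of the basis. Write $e=a+Jb$ with $a,b\in W$.

If $|a|>|b|$, let $U$ be the complex linear extension of the reflection of $W$ along $a$. The ratio of the two sums in (\ref{half}) is then $|a|^2>\frac12$.

If $|b|\geq|a|$, choose the basis so that $b=|b|w_1$ and $a=\alpha w_1+\alpha'w_2$ with $\alpha'\geq0$. Define $S\in\mathfrak u(n)$ by
\[Sw_1=Jw_1+tw_2,\qquad Sw_2=-tw_1,\qquad Sw_i=0\quad(i>2).\]
Then $\sum|Sw_i|^2=1+2t^2$ and $\sum\langle Sw_i,e\rangle^2\geq(|b|+t\alpha')^2$. If $|b|>|a|$ or $\alpha'>0$, we obtain (\ref{half}) with $U=\exp(\theta S)$, by taking first $t>0$ and then $\theta>0$ small. In the remaining case $a=\pm b$. Here we let $Uw_1=\mp Jw_1$ and $Uw_i=w_i$ for $i>1$, so that $d_1$ is a non-zero multiple of $e$. This proves the claim.

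By compactness of the set of pairs $(W,e)$, the constant $\frac12$ in (\ref{half}) can be replaced by some $\kappa\in(\frac12,1)$ depending only on $n$. Let $\beta_0=2-1/\kappa$. For $\beta<\beta_0$ we can fix $\epsilon$ so that $\sum Z_\epsilon(d_i,d_i)<0$ for all such families $d_i$. Since $Y\notin\Gamma$, there is a Lagrangian plane $W$ with $\tr_WY\leq0$. On the other hand $\tr_{UW}X\geq0$. Summing (\ref{sums}) over the pairs $(Uw_i,w_i)$ gives a contradiction.
\end{proof}

\section{Comparison with the $k$-Hessian operator}

We begin by counting how many planes of $\mathcal W(A)$ meet the leading eigendirections of $A$. Let $\lambda_1\geq\dots\geq\lambda_N$ be the eigenvalues of $A$, and let $V_j$ be the span of the first $j$ vectors of a corresponding orthonormal eigenbasis. In the case (\ref{pfold}) we use the same basis to define $\mathcal W(A)$. Recall that $k=N-p+1$.

\begin{lemma}\label{count}
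There is $c_0\in(0,1]$, depending only on $N$, such that for $1\leq j\leq k-1$ the proportion of planes $W\in\mathcal W(A)$ with $\tr(\Pi_W\Pi_{V_j})\geq c_0$ is at least $j/k$.
\end{lemma}

\begin{proof}
In the case (\ref{pfold}) take $c_0=1$. The proportion of coordinate $p$-planes orthogonal to $V_j$ is
\[\prod_{i=0}^{p-1}\Big(1-\frac j{N-i}\Big)\leq1-\frac jk.\]

In the case (\ref{lag}) we have $k=n+1$. By unitary invariance we may regard $\mathcal W(A)$ as a fixed family. Let $V$ be any subspace of dimension $j\leq n$. If $V\perp W$, then $V\subset JW$, and $JW$ also belongs to the family. A collection of planes of the family can have a $j$-dimensional intersection only if all of them make the same choice in at least $j$ of the pairs $\{e_i,Je_i\}$. So at most $2^{n-j}$ planes are orthogonal to $V$.

It follows that the $(2^{n-j}+1)$-th smallest of the numbers $\tr(\Pi_W\Pi_V)$ is a positive continuous function of $V$. By compactness it is bounded below by some $c_0>0$. Finally, $1-2^{-j}\geq j/(n+1)$ for $0\leq j\leq n$, because the left side is concave in $j$ and the inequality holds at both ends.
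\end{proof}

\begin{proposition}\label{compare}
For both operators $\Gamma_k\subset\Gamma$, and there is $\gamma=\gamma(N,p)>0$ such that
\[F(A)\geq\gamma\,\sigma_k(A)^{1/k}\qquad\text{for all }A\in\Gamma_k.\]
\end{proposition}

\begin{proof}
Let $A\in\Gamma_k$, and let $S=\lambda_k+\dots+\lambda_N$ be the sum of its $p$ smallest eigenvalues. Deleting the $k-1$ largest ones shows that $S>0$. Hence $\lambda_k\geq S/p>0$ and $A\in\Gamma$. Put $m_j=\lambda_j$ for $j<k$ and $m_k=S/p$, so that $m_1\geq\dots\geq m_k>0$.

We first check the known bound
\begin{equation}\label{upper}
\sigma_k(A)\leq Cm_1\cdots m_k.
\end{equation}
For $k\geq2$ write $\sigma_k(\lambda)=\lambda_1\sigma_{k-1}(\lambda|1)+\sigma_k(\lambda|1)$. If the last term is positive, then $(\lambda|1)\in\Gamma_k$, and Newton's inequalities bound that term by $C\lambda_1\sigma_{k-1}(\lambda|1)$. In either case $\sigma_k(\lambda)\leq C\lambda_1\sigma_{k-1}(\lambda|1)$. Iterating this $k-1$ times gives (\ref{upper}).

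Next, write
\[A=A'+\sum_{i<k}(\lambda_i-\lambda_{i+1})\Pi_{V_i},\]
where $A'$ has the eigenvalues $\lambda_k,\dots,\lambda_k,\lambda_{k+1},\dots,\lambda_N$. Then $\tr_WA'\geq S$ for every $p$-plane $W$. Let $j(W)$ be the least $j<k$ with $\tr(\Pi_W\Pi_{V_j})\geq c_0$, and let $j(W)=k$ if there is none. We claim that
\begin{equation}\label{factor}
\tr_WA\geq\frac{c_0}{10}\,m_{j(W)}.
\end{equation}
This is clear if $j(W)=k$. If $j=j(W)<k$, the decomposition gives $\tr_WA\geq S+c_0(\lambda_j-\lambda_k)$, which is enough when $\lambda_j\geq2\lambda_k$. Otherwise $\lambda_{k-1}<2\lambda_k$. Since $(\lambda_{k-1},\dots,\lambda_N)\in\Gamma_2$,
\[0<2\lambda_{k-1}S+S^2-\sum_{i\geq k}\lambda_i^2\leq4\lambda_kS+S^2-\lambda_k^2.\]
Thus $S\geq\lambda_k/5\geq\lambda_j/10$, and (\ref{factor}) follows.

By Lemma \ref{count}, the proportion of $W\in\mathcal W(A)$ with $j(W)\leq j$ is at least $j/k$. The average of $\log m_{j(W)}$ over $\mathcal W(A)$ is therefore at least
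\[\log m_k+\sum_{j<k}\frac jk\log\frac{m_j}{m_{j+1}}=\frac1k\sum_{j=1}^k\log m_j.\]
Together with (\ref{factor}) and (\ref{upper}) this proves the proposition.
\end{proof}

\section{The auxiliary equation on a Riemannian ball}

In this section $1\leq k\leq N$ is arbitrary, and $g_j$ are smooth metrics converging in $C^2$ to the Euclidean metric on a closed ball $\overline B$. Derivatives, integrals and admissibility of a function with index $j$ refer to $g_j$. We always take $j$ large, so that $|x|^2$ is strictly convex for $g_j$. Constants do not depend on $j$.

\begin{lemma}\label{cln}
Let $u_j$ be uniformly bounded $k$-admissible functions on $\overline B$, and let $B'$ be a smaller concentric ball. Then for integers $l,m\geq0$ with $l+2m\leq k$,
\[\int_{B'}|\nabla u_j|^{2m}\sigma_l(\nabla^2u_j)\leq C.\]
\end{lemma}

\begin{proof}
Let $B$ be centered at $0$. Choose $Q=K(|x|^2-r^2)$ with $Q<u_j-1$ on $B'$ and $Q>u_j+1$ near $\partial B$, for all $j$. A regularized maximum $v$ of $u_j$ and $Q$ is $k$-admissible and uniformly bounded. It equals $u_j$ on $B'$ and $Q$ near $\partial B$, so all boundary terms below are bounded. Put
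\[I(l,m)=\int_B|\nabla v|^{2m}\sigma_l,\qquad H(l,m)=\int_B|\nabla v|^{2m-2}T_l(\nabla v,\nabla v),\]
where $\sigma_l$ and $T_l$ are evaluated at $\nabla^2v$. For $1\leq l\leq k$ let $V_{l,m}=|\nabla v|^{2m}T_{l-1}\nabla v$. The identities for the Newton tensors and (\ref{divT}) give
\begin{equation}\label{divV}
\dv V_{l,m}=(l+2m)|\nabla v|^{2m}\sigma_l-2m|\nabla v|^{2m-2}T_l(\nabla v,\nabla v)+O\big(|\nabla v|^{2m+2}\sigma_{l-2}\big).
\end{equation}
Integrating, we obtain
\begin{equation}\label{rec1}
I(l,m)\leq C\big(1+H(l,m)+I(l-2,m+1)\big),
\end{equation}
where the term $H$ is absent if $m=0$. This holds for $l=0$ as well, because $I(0,m)=H(0,m)$ for $m\geq1$.

For $m\geq1$ we have $H(l,m)=\int_B\langle V_{l+1,m-1},\nabla v\rangle$. Integrate by parts, and use (\ref{divV}) and the bound on $v$. The term containing $T_{l+1}$ occurs only if $m\geq2$. In that case $l+2\leq k$, so $0\leq T_{l+1}\leq N\sigma_{l+1}g_j$. Hence
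\begin{equation}\label{rec2}
H(l,m)\leq C\big(1+I(l+1,m-1)+I(l-1,m)\big).
\end{equation}
By (\ref{rec1}) and (\ref{rec2}), $I(l,m)$ is bounded by terms which have either a smaller value of $l+2m$, or the same value and a smaller $l$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{limit}
Let $u_j$ be $k$-admissible functions converging uniformly on $\overline B$ to $u$. If $\int_B\sigma_k(\nabla^2u_j)\to0$, then $u$ is $\Gamma_k$-harmonic in $B$.
\end{lemma}

\begin{proof}
Suppose $u-h$ has a strict local maximum at $x_0$. Then $u_j-h$ has local maxima at points $x_j\to x_0$, where $\nabla^2h\geq\nabla^2u_j$. So $D^2h(x_0)\in\overline{\Gamma_k}$.

Suppose now that $u-h$ has a strict local minimum at $x_0$, equal to zero, and that $D^2h(x_0)\in\Gamma_k$. Shrink $B$ to a ball around $x_0$ on which $u>h$ away from $x_0$, and on which $h$ is $k$-admissible for $g_j$ with $\sigma_k(\nabla^2h)\geq c>0$. Fix $\eta>0$ so small that, for large $j$, the function $w=(h+\eta-u_j)_+$ is supported in a fixed smaller ball $B'$. Note that $w\geq\eta/2$ on a fixed neighborhood of $x_0$.

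Let $u^t=(1-t)h+tu_j$ and $T=T_{k-1}(\nabla^2u^t)$. On $\{w>0\}$ we have $\nabla w=-\nabla(u_j-h)$. Integration by parts gives
\[\frac d{dt}\int w\,\sigma_k(\nabla^2u^t)=\int T(\nabla w,\nabla w)+\int w\,\langle\dv T,\nabla w\rangle.\]
The first term on the right is non-negative.

To bound the second, put $U=u_j+h$. Since $U-u^t$ is $k$-admissible, $\sigma_{k-2}(\nabla^2u^t)\leq\sigma_{k-2}(\nabla^2U)$. Both $|\nabla u^t|$ and $|\nabla w|$ are at most $|\nabla U|+C$. By (\ref{divT}) and Lemma \ref{cln}, the absolute value of the second term is at most
\[C\sup|Rm(g_j)|\int_{B'}(1+|\nabla U|^2)\,\sigma_{k-2}(\nabla^2U)\leq C\sup|Rm(g_j)|\longrightarrow0.\]
Integrating in $t$ yields $\int w\,\sigma_k(\nabla^2u_j)\geq\int w\,\sigma_k(\nabla^2h)-o(1)$. The left side tends to zero and the right side stays away from zero, a contradiction.
\end{proof}

We use the following theorem of Guan \cite{G99}. On a compact Riemannian manifold with smooth boundary which carries a strictly convex function, the Dirichlet problem for $\sigma_k^{1/k}(\nabla^2\psi)=G$, with $G$ smooth and positive, has a $k$-admissible solution, smooth up to the boundary, whenever it has a $k$-admissible subsolution. On our ball, with zero boundary values, a large multiple of the standard quadratic defining function is such a subsolution.

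\begin{proposition}\label{aux}
Let $q\geq k$ and $q>N/2$. Let $G_j>0$ be smooth functions on $\overline B$ which tend to zero in $L^q(B)$, and tend to zero uniformly outside the concentric ball of half the radius. Then the $k$-admissible solutions of
\[\sigma_k^{1/k}(\nabla^2\psi_j)=G_j\ \text{ in }B,\qquad\psi_j=0\ \text{ on }\partial B\]
converge to zero uniformly.
\end{proposition}

\begin{proof}
We may assume that $B$ is the unit ball. Each $\psi_j$ is subharmonic, hence non-positive. If the claim fails, pass to a subsequence on which $\sup|\psi_j|$ stays away from zero, and put $u_j=\psi_j/\sup|\psi_j|$. The right hand sides for $u_j$, still denoted by $G_j$, satisfy the same assumptions.

We have
\begin{equation}\label{barrier}
2(|x|^2-1)\leq u_j\leq0\qquad\text{for }\tfrac12\leq|x|\leq1.
\end{equation}
Indeed, this holds on the boundary of the annulus. At a negative interior minimum of $u_j-2(|x|^2-1)$ we would have $\nabla^2u_j\geq g_j$, and so $G_j\geq1$.

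Next we show that the $u_j$ are equicontinuous on compact subsets of $B$. Let $\beta=\min(\frac12,2-\frac Nq)$, let $d_{xy}=\min(1-|x|,1-|y|)$, and put
\[H_j=\sup_{x\neq y}\,d_{xy}^\beta\,\frac{|u_j(x)-u_j(y)|}{|x-y|^\beta}.\]
Suppose $H_j\to\infty$ along a subsequence. Choose $x_j,y_j$ with $u_j(x_j)>u_j(y_j)$ which realize the supremum up to a factor tending to $1$. Put $\rho_j=|x_j-y_j|$ and $d_j=d_{x_jy_j}$. Since $|u_j|\leq1$, we have $\rho_j/d_j\to0$. Consider
\[v_j(z)=\frac{u_j(y_j+\rho_jz)-u_j(y_j)}{H_j(\rho_j/d_j)^\beta}.\]
A subsequence converges locally uniformly on $\rr^N$ to a function $v$ with $|v(z)-v(z')|\leq|z-z'|^\beta$ and $v(e)-v(0)=1$ for some unit vector $e$.

The $v_j$ are $k$-admissible for the rescaled metrics, which converge in $C^2_{loc}$ to the Euclidean one. The $L^q$ norm of $\sigma_k^{1/k}(\nabla^2v_j)$ is at most
\[C\rho_j^{2-N/q-\beta}d_j^\beta H_j^{-1}\|G_j\|_{L^q}\longrightarrow0.\]
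Since $q\geq k$, Lemma \ref{limit} shows that $v$ is $\Gamma_k$-harmonic. This contradicts Lemma \ref{rigid}, so the $H_j$ are bounded.

By this bound and (\ref{barrier}), a subsequence of $u_j$ converges uniformly on $\overline B$ to a continuous function $u$ with $\min u=-1$ and $u=0$ on $\partial B$. By Lemma \ref{limit}, $u$ is $\Gamma_k$-harmonic. However, $u-\frac14(|x|^2-1)$ has an interior minimum, and $\frac12I\in\Gamma_k$. This is a contradiction.
\end{proof}

\section{Sharp estimate for operators dominating $\sigma_k$}

Let $\Gamma$ be a cone of the allowed type. We consider smooth functions $F:\Gamma\to(0,\infty)$ which are concave and homogeneous of degree one. We require $F$ to be invariant under $O(N)$ or, for the Lagrangian cone, under $U(n)$. In the latter case $M$ is assumed to be almost Hermitian. Concavity and homogeneity imply
\begin{equation}\label{mono}
F(A+P)\geq F(A)\qquad\text{for }A,P\in\Gamma.
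\end{equation}
The structural assumption is that, for some $k$ and some $\gamma>0$,
\begin{equation}\label{dom}
\Gamma_k\subset\Gamma,\qquad F\geq\gamma\,\sigma_k^{1/k}\ \text{ on }\Gamma_k.
\end{equation}

\begin{proposition}\label{general}
Let $F$ be as above, and let $M$ be closed and connected. Let $q\geq k$, $q>N/2$, $0<\beta<\beta_0$ and $\beta\leq2-N/q$, where $\beta_0$ is given by Lemma \ref{rigid}. Then every smooth solution of (\ref{eq}) satisfies (\ref{est}), with $C$ depending only on $F$, $q$, $\beta$ and the geometry of $M$.
\end{proposition}

\begin{proof}
Since $\sup_M\phi=0$, it is enough to bound the H\"older seminorm. Suppose there are solutions $\phi_j$ whose seminorms
\[H_j=\max_{x\neq y}\frac{|\phi_j(x)-\phi_j(y)|}{d(x,y)^\beta}\]
satisfy $H_j/(1+\|f_j\|_{L^q})\to\infty$. Let the maximum be attained at $(x_j,y_j)$, with $\phi_j(x_j)>\phi_j(y_j)$, and put $\rho_j=d(x_j,y_j)$.

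A subsequence of $\phi_j/H_j$ converges uniformly. The limit is subharmonic, because $\Delta\phi_j>-N$, and so it is constant. Hence $\rho_j\to0$.

Take normal coordinates at $y_j$, with a unitary frame in the Lagrangian case, and put
\[v_j(z)=\frac{\phi_j(\exp_{y_j}\rho_jz)-\phi_j(y_j)}{H_j\rho_j^\beta}.\]
The rescaled metrics $g_j$ converge smoothly on compact sets to the Euclidean metric. The rescaled almost complex structures, if present, converge to the standard one. A subsequence of $v_j$ converges locally uniformly to a function $v$ with $|v(z)-v(z')|\leq|z-z'|^\beta$ and $v(e)-v(0)=1$ for some unit vector $e$. The equation becomes
\[A_j:=\tau_jg_j+\nabla^2v_j\in\Gamma,\qquad F(A_j)=\tilde f_j,\]
where $\tau_j=\rho_j^{2-\beta}/H_j\to0$. On every fixed ball,
\[\|\tilde f_j\|_{L^q}\leq C\rho_j^{2-N/q-\beta}H_j^{-1}\|f_j\|_{L^q}\longrightarrow0.\]
By Lemma \ref{rigid}, we reach a contradiction once we show that $v$ is $\Gamma$-harmonic.

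The condition at local maxima follows from $A_j\in\Gamma$, as in the proof of Lemma \ref{limit}. Suppose that $v-h$ has a strict local minimum at $z_0$ and that $D^2h(z_0)\in\Gamma$. Choose a small closed ball $\overline B$ around $z_0$ on which $z_0$ is the only minimum point, and on which $\nabla^2h\in\Gamma$ with respect to the $j$-th structure for all large $j$. Let $\chi\geq0$ be a cutoff function, supported in the concentric ball of half the radius and equal to $1$ near $z_0$. Solve the auxiliary problem
\[\sigma_k^{1/k}(\nabla^2\psi_j)=\gamma^{-1}\chi\tilde f_j+\frac1j\ \text{ in }B,\qquad\psi_j=0\ \text{ on }\partial B,\]
with $\psi_j$ $k$-admissible for $g_j$.

By Proposition \ref{aux}, $\psi_j\to0$ uniformly. Therefore $v_j-h-\psi_j$ attains its minimum over $\overline B$ at points $z_j\to z_0$. At such a point $A_j-\nabla^2\psi_j\geq\nabla^2h$, so $A_j-\nabla^2\psi_j\in\Gamma$. For large $j$ we have $\chi(z_j)=1$, and (\ref{mono}) and (\ref{dom}) give at $z_j$
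\[\tilde f_j=F(A_j)\geq F(\nabla^2\psi_j)\geq\gamma\,\sigma_k^{1/k}(\nabla^2\psi_j)=\tilde f_j+\frac\gamma j.\]
This is impossible, so $v$ is $\Gamma$-harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Proposition \ref{compare}, both operators satisfy (\ref{dom}) with $k=N-p+1$. The other assumptions of Proposition \ref{general} were recalled in Section 2.
\end{proof}

\section{Optimality of the exponent}

We return to the operators (\ref{pfold}) and (\ref{lag}). The obstruction to $q<k$ comes from the following configuration. There are unit vectors $v_1,\dots,v_k$ and planes $W_1,\dots,W_k\in\GG$ such that
\begin{equation}\label{chain}
v_i\in W_i,\qquad v_j\perp W_i\quad\text{for }j<i.
\end{equation}
For (\ref{pfold}), take $v_i=e_i$ and $W_i=\operatorname{span}(e_i,e_{k+1},\dots,e_N)$. For (\ref{lag}), take $v_i=e_i$ for $i\leq n$, $v_{n+1}=Je_n$, and
\[W_i=\operatorname{span}(Je_1,\dots,Je_{i-1},e_i,\dots,e_n),\qquad1\leq i\leq n+1.\]

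\begin{lemma}\label{laminate}
Let $A\in\Gamma$, $1\leq q<k$ and $\eta>0$, and let $B$ be the unit ball. There is $w\in C_c^\infty(B)$ such that $A+D^2w\in\Gamma$ everywhere and
\[\int_BF(A+D^2w)^q<\eta|B|.\]
\end{lemma}

\begin{proof}
We recall the elementary step of the laminate construction. Let $P=\theta P_++(1-\theta)P_-$, where $0<\theta<1$ and $P_+-P_-=a\,v\otimes v$ with $a>0$. Let $O$ be a bounded open set and let $\epsilon>0$. Then there are $w\in C_c^\infty(O)$ and disjoint open sets $O_\pm\subset O$ such that $P+D^2w$ stays within $\epsilon$ of the segment $[P_-,P_+]$, equals $P_\pm$ on $O_\pm$, and
\[|O_+|\leq\theta|O|,\qquad|O\setminus(O_+\cup O_-)|\leq\epsilon.\]
To construct $w$, take the $1$-periodic step function equal to $(1-\theta)a$ on an interval of length $\theta$ and to $-\theta a$ on the rest of the period. Let $h$ be a periodic function whose second derivative is a slight mollification of it. Then put $w=\chi\,m^{-2}h(m\langle x,v\rangle)$, where $0\leq\chi\leq1$ is a cutoff function equal to $1$ on most of $O$, and $m$ is large.

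Now let $s\geq1$, put $A_0=A$, and define $A_i=A_{i-1}+s\,v_i\otimes v_i\in\Gamma$ for $1\leq i\leq k$. By (\ref{chain}),
\[\tr_{W_i}(A_{i-1}-t\,v_i\otimes v_i)=\tr_{W_i}A-t.\]
So the ray $A_{i-1}-t\,v_i\otimes v_i$ leaves $\Gamma$ at a time not exceeding $\tr_{W_i}A$, \emph{whatever the value of $s$}. Since $F$ vanishes on $\partial\Gamma$, we can choose $0<t_i<\tr_{W_i}A$ such that $C_i=A_{i-1}-t_iv_i\otimes v_i$ lies in $\Gamma$ and $F(C_i)^q<\eta/3$. Then
\[A_{i-1}=\theta_iA_i+(1-\theta_i)C_i,\qquad\theta_i=\frac{t_i}{s+t_i}\leq\frac Cs,\]
with $C$ depending only on $A$.

Apply the elementary step $k$ times. The first application is on $B$, and each later one is on the set $O_+$ produced by the preceding one. Let $w$ be the sum of the $k$ functions obtained. The segments $[C_i,A_i]$ lie in $\Gamma$, so $A+D^2w\in\Gamma$ for small $\epsilon$.

The ball is divided into three parts. On the sets where $A+D^2w=C_i$, the integral of $F^q$ is less than $\eta|B|/3$ in total. The last set $O_+$, where $A+D^2w=A_k$, has measure at most $(C/s)^k|B|$, and there $F\leq Cs$. It contributes at most $Cs^{q-k}|B|$. The remaining part has measure at most $k\epsilon$, and there $F$ is bounded independently of $\epsilon$. Since $q<k$, it suffices to choose first $s$ large and then $\epsilon$ small.
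\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We first treat $q\leq N/2$. Let $r$ be the distance from a point $x_0$. Choose a smooth function $u\leq-1$ on $M\setminus\{x_0\}$ which equals $\log r+r$ near $x_0$. This is Chirka's function, familiar from almost complex geometry.

Near $x_0$ the radial eigenvalue of $\nabla^2u$ is $-r^{-2}$, and the other eigenvalues are $r^{-2}+r^{-1}+O(1)$. So there is $C_0\geq1$ such that $\tr_W\nabla^2u\geq-C_0$ for all $2$-planes $W$ over $M\setminus\{x_0\}$. By averaging, $\tr_W\nabla^2u\geq-C_0p/2$ for all $p$-planes.

Let $\chi$ be a smooth non-increasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $T>1$ define $\theta_T$ on $(-\infty,-1]$ by
\[\theta_T(-1)=0,\qquad\theta_T'(t)=\frac{\chi(|t|/T)}{|t|}.\]
Then $0\leq\theta_T'\leq1/|t|$ and $0\leq\theta_T''\leq C/t^2$. The function $\phi_T=\theta_T(u)/C_0$ is constant near $x_0$, and so it is smooth on $M$. It satisfies $\tr_W(g+\nabla^2\phi_T)\geq p/2$ for every $p$-plane $W$, hence $g+\nabla^2\phi_T\in\Gamma$.

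The oscillation of $\phi_T$ is at least $C_0^{-1}\log T-C$. Uniformly in $T$, the Hessian of $\phi_T$ is bounded away from $x_0$, and near $x_0$
\[|\nabla^2\phi_T|\leq\frac C{r^2|\log r|}.\]
The right side belongs to $L^{N/2}$ because $N\geq3$. After normalizing the supremum, the functions $\phi_T$ are the required examples.

Now let $q<k$. Fix $T$ and $\eta>0$. For $x\in M$ let $w_x$ be given by Lemma \ref{laminate} for the matrix $A=(g+\nabla^2\phi_T)(x)$, written in normal coordinates $z$ at $x$. In the Lagrangian case we use a unitary frame. Adding $\rho^2w_x(z/\rho)$ to $\phi_T$ changes the function only in $B_\rho(x)$. There the matrix of $g+\nabla^2\phi_T$ is replaced by $A+D^2w_x(z/\rho)+O(\rho)$.

The values of $A+D^2w_x$ form a compact subset of $\Gamma$. Hence, for all sufficiently small $\rho$, the modified function still satisfies the cone condition in (\ref{eq}), differs from $\phi_T$ by at most $1$, and the mean of $F^q$ over $B_\rho(x)$ is less than $2\eta$.

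By Vitali's covering theorem, finitely many disjoint balls of this kind cover $M$ up to a set on which the integral of $F(g+\nabla^2\phi_T)^q$ is less than $\eta$. Make the modification in each of them. We obtain a smooth function $\phi$ with $g+\nabla^2\phi\in\Gamma$ and
\[|\phi-\phi_T|\leq1,\qquad\int_MF(g+\nabla^2\phi)^q\leq\big(2\operatorname{Vol}(M)+1\big)\eta.\]
Normalize the supremum, and let $T\to\infty$ and $\eta\to0$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{laminate} applies to any continuous operator of degree one which vanishes on the boundary of a cone defined by a compact family of planes. It rules out every $q$ smaller than the length of the longest chain (\ref{chain}) in that family. For complex lines in $\cc^n$ or quaternionic lines in $\mathbb H^n$ this length is $n\leq N/2$, so there is no conflict with \cite{K98,Sr22}. For the two families treated here it equals $N-p+1$, which is also the degree of the Hessian operator in Proposition \ref{compare}. This agreement is what makes the result sharp, and it need not hold for other families of planes.

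For (\ref{pfold}), Proposition \ref{general} gives (\ref{est}) for every $\beta<1$ with $\beta\leq2-N/q$. For (\ref{lag}) we do not determine the best H\"older exponent.
\end{remark}

\end{document}
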